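\documentclass[12pt,oneside]{amsart}

\usepackage{amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Hyperplane projections of complex $\ell_q$ balls and Mahler's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal dimension-free upper and lower bounds for the volume of a hyperplane projection of the complex $\ell_q$ ball, for every $1\le q<\infty$. The case $q=1$ is a complex counterpart of Szarek's theorem. We also prove the complex analogue of Mahler's conjecture for hyperplane sections of the polydisc whose normal has small coordinates, and show that these sections attain the conjectured bound asymptotically.
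\end{abstract}

\maketitle

\section{Introduction}

A classical problem of convex geometry asks for the smallest and the largest hyperplane sections and projections of the unit ball of $\ell_q^n$, see the survey \cite{nt2023}. For projections of real balls, Barthe and Naor \cite{bn2002} showed that coordinate hyperplanes give the maximum when $q\le 2$ and the minimum when $q\ge 2$, and that for $q\ge 2$ the maximum is given by the main diagonal. For $q=1$ the minimum follows from Szarek's sharp Khinchin inequality \cite{szarek1976}. The minimum for $1<q<2$ was left open in \cite{bn2002}; for $q$ close to $1$ it was found in \cite{ent2024}.

We consider this problem for the complex balls
\[
B_q^n=\{z\in\mathbb C^n\ |\ |z_1|^q+\dots+|z_n|^q\le 1\},\qquad n\ge 2,
\]
and complex hyperplanes $a^\perp$, where $a\in\mathbb C^n$ is a unit vector. Sharp results are known here for sections. Oleszkiewicz and Pe\l czy\'nski \cite{op2000} proved for the polydisc that
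\begin{equation}
\label{equation:op}
1\le S(a):=\frac{\vol_{2n-2}(B_\infty^n\cap a^\perp)}{\vol_{2n-2}B_\infty^{n-1}}\le 2,
\end{equation}
and Koldobsky and Zymonopoulou \cite{kz2003} found the extremal sections for $q\le 2$. As far as we know, the problem for projections has remained open. The real theory starts from Cauchy's formula, which does not apply because $a^\perp$ has real codimension two.

We replace Cauchy's formula with the fact that a closed convex plane curve has total curvature $2\pi$. Let $\pi_a$ be the orthogonal projection onto $a^\perp$ and put
\[
P_q(a)=\frac{\vol_{2n-2}\pi_a(B_q^n)}{\vol_{2n-2}B_q^{n-1}},\qquad d_n=\frac{(1,\dots,1)}{\sqrt n}.
\]
Clearly $P_2\equiv 1$. For the other exponents the optimal dimension-free bounds are as follows.

\begin{theorem}
\label{theorem:main}
For every $n\ge 2$ and every unit vector $a\in\mathbb C^n$ one has
\[
\frac q2\le P_q(a)\le 1\quad\text{if}\quad 1\le q<2,\qquad\qquad 1\le P_q(a)\le \frac q2\quad\text{if}\quad 2<q<\infty.
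\]
In both cases the value $1$ is attained exactly when $a$ has one non-zero coordinate, and $P_q(d_n)\to q/2$ as $n\to\infty$. The value $q/2$ is attained exactly when $q=1$ and $a$ has two non-zero coordinates, both of modulus $1/\sqrt2$.
\end{theorem}

For $q=1$ this describes both extrema in every fixed dimension. For $q>2$ the same is achieved by the next theorem, whose real version is due to Eskenazis, Nayar, and Tkocz \cite{ent2018}.

\begin{theorem}
\label{theorem:concave}
If $2<q<\infty$ then $P_q(a)$ is a symmetric concave function of $(|a_1|^2,\dots,|a_n|^2)$. In particular, $P_q(a)\le P_q(d_n)$ for every unit vector $a\in\mathbb C^n$.
\end{theorem}

The projection $\pi_a(B_1^n)$ is the polar of $B_\infty^n\cap a^\perp$ in $a^\perp$, which links the case $q=1$ to the volume product. The complex analogue of Mahler's conjecture says that the polydisc is a minimizer among unit balls $K\subset\mathbb C^m$ of complex norms, that is
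\begin{equation}
\label{equation:mahler}
\vol K\cdot\vol K^\circ\ge \frac{(2\pi^2)^m}{(2m)!}.
\end{equation}
The real Mahler inequality, whose proof was recently announced in \cite{openai2026}, gives only $16$ in place of $2\pi^2$. For $K=B_\infty^n\cap a^\perp$ the inequality \eqref{equation:mahler} reads $S(a)P_1(a)\ge 1$; the real version of this special case was proved by Karasev \cite{karasev2021}.

\begin{theorem}
\label{theorem:mahler}
As $\max_j|a_j|\to 0$, one has, uniformly in $n$ and in the unit vector $a\in\mathbb C^n$,
\[
S(a)P_1(a)=1+\left(\frac16+o(1)\right)\sum_{j=1}^n|a_j|^4.
\]
In particular, there is an absolute constant $\delta>0$ such that $B_\infty^n\cap a^\perp$ satisfies \eqref{equation:mahler} whenever $\max_j|a_j|\le\delta$.
\end{theorem}

\begin{remark}
For the diagonal section this gives $S(d_n)P_1(d_n)=1+\frac{1}{6n}+o\left(\frac1n\right)$, so \eqref{equation:mahler} is asymptotically an equality. The real case is different: the corresponding ratio for the diagonal section of the cube tends to $\sqrt{6/\pi}\cdot\sqrt{2/\pi}>1.1$.
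\end{remark}

\begin{remark}
We do not prove \eqref{equation:mahler} for all hyperplane sections of the polydisc. For arbitrary $a$, Theorem~\ref{theorem:main} and \eqref{equation:op} give it up to the factor $1/2$, independent of the dimension. We also do not identify the minimizer of $P_q$ in a fixed dimension when $1<q<2$.
\end{remark}

The remaining sections are arranged in the following way.

\begin{itemize}
\item
Section~\ref{section:formula} gives an exact probabilistic formula for $P_q(a)$.
\item
Section~\ref{section:main} deduces Theorem~\ref{theorem:main} from it.
\item
Section~\ref{section:concave} combines the formula with Gaussian mixtures to prove Theorem~\ref{theorem:concave}.
\item
Section~\ref{section:mahler} treats the volume product and proves Theorem~\ref{theorem:mahler}.
\end{itemize}

\section{A formula for the volume of the projection}
\label{section:formula}

Multiplication of the coordinates by numbers of modulus one preserves all the balls $B_q^n$. Hence we assume throughout that $a_j\ge 0$ and $\sum_j a_j^2=1$.

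Fix $1\le q<\infty$. Let $z_1,\dots,z_n$ be independent complex random variables with density
\[
Z^{-1}e^{-|z|^q/q},\qquad Z=\int_{\mathbb C}e^{-|z|^q/q}\;dz.
\]
Write $z_j=r_ju_j$ with $r_j=|z_j|$. The $u_j$ are uniform on the unit circle, and all the $r_j$ and $u_j$ are independent. Put
\[
\eta_j=r_j^{q-1}u_j,\qquad W_j=\sum_{i\ne j}a_i\eta_i.
\]
Finally, let $R>0$ be independent of these variables, with density $r^{q-1}e^{-r^q/q}$. We write $x_+=\max\{x,0\}$.

\begin{theorem}
\label{theorem:formula}
In the above notation,
\begin{equation}
\label{equation:formula}
P_q(a)=\frac q2+\left(1-\frac q2\right)T_q(a),\qquad\text{where}\quad
T_q(a)=\sum_{j=1}^n\E\left(a_j^2-\frac{|W_j|^2}{R^{2q-2}}\right)_+.
\end{equation}
\end{theorem}

\begin{proof}
We first pass to a product measure, as is customary for $\ell_q$ balls \cite{mp1988,bn2002}. If $X\subset\mathbb R^d$ is the unit ball of a norm, then integration over the sublevel sets gives
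\[
\int_{\mathbb R^d}e^{-\|x\|^q/q}\;dx=C_{d,q}\vol X
\]
with a constant that does not depend on $X$. Put $f(z)=\sum_j|z_j|^q/q$. The norm on $a^\perp$ with unit ball $\pi_a(B_q^n)$ satisfies $\|w\|^q/q=\min_{c\in\mathbb C}f(w+ca)$. Applying the last formula to $\pi_a(B_q^n)$ and to $B_q^{n-1}$, we obtain
\begin{equation}
\label{equation:min}
P_q(a)=Z^{1-n}\int_{a^\perp}e^{-\min g_w}\;dw,\qquad g_w(c)=f(w+ca).
\end{equation}

The function $g_w$ on $\mathbb C=\mathbb R^2$ is convex, tends to infinity at infinity, and is smooth outside the points $-w_j/a_j$ with $a_j\ne0$. Its set of minima is convex and has empty interior. Indeed, if a sum of convex functions is constant on a disc then every summand is affine there, while $|w_j+ca_j|^q$ is not affine on any disc when $a_j\neq 0$. So the set of minima has measure zero.

At a point $ru$ with $r>0$ and $|u|=1$, the function $|z|^q/q$ has gradient $r^{q-1}u$. Its Hessian has eigenvalue $(q-1)r^{q-2}$ in the direction $u$ and eigenvalue $r^{q-2}$ in the orthogonal direction. Therefore, writing $w_j+ca_j=r_ju_j$, we have almost everywhere
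\[
\nabla g_w(c)=U:=\sum_j a_jr_j^{q-1}u_j\ne 0.
\]
Let $v$ be a unit vector of $\mathbb R^2$ orthogonal to $U$, and let $\varphi_j$ be the angle between $u_j$ and $U$. Then
\begin{align*}
D^2g_w(v,v)&=\sum_j a_j^2r_j^{q-2}\left(\cos^2\varphi_j+(q-1)\sin^2\varphi_j\right)\\
&=\sum_j a_j^2r_j^{q-2}\left(\frac q2+\left(1-\frac q2\right)\cos2\varphi_j\right).
\end{align*}
Substitute Lemma~\ref{lemma:curvature}, proved below, into \eqref{equation:min}. The integrand is non-negative and $(w,c)\mapsto w+ca$ is an isometry of $a^\perp\times\mathbb C$ onto $\mathbb C^n$. Hence Tonelli's theorem gives
\begin{equation}
\label{equation:angles}
P_q(a)=\frac{Z}{2\pi}\sum_j a_j^2\,\E\left[r_j^{q-2}\left(\frac q2+\left(1-\frac q2\right)\cos2\varphi_j\right)\right].
\end{equation}

Consider a summand with $a_j>0$. Since $U=a_jr_j^{q-1}u_j+W_j$, Lemma~\ref{lemma:circle} below shows that the average of $\cos 2\varphi_j$ over $u_j$, with the other variables fixed, is
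\[
\left(1-\frac{|W_j|^2}{a_j^2r_j^{2q-2}}\right)_+.
\]
Next we average over $r_j$, which is independent of $W_j$. For a bounded measurable function $\Phi$, polar coordinates give
\[
\frac Z{2\pi}\,\E\left[r_j^{q-2}\Phi(r_j)\right]=\int_0^\infty\Phi(r)\,r^{q-1}e^{-r^q/q}\;dr=\E\,\Phi(R).
\]
Thus the index $j$ contributes
\[
\frac q2\,a_j^2+\left(1-\frac q2\right)\E\left(a_j^2-\frac{|W_j|^2}{R^{2q-2}}\right)_+
\]
to \eqref{equation:angles}. This is also true when $a_j=0$, and summation over $j$ gives \eqref{equation:formula}.
\end{proof}

\begin{lemma}
\label{lemma:curvature}
Let $g:\mathbb R^2\to\mathbb R$ be convex, tend to infinity at infinity, and be $C^2$ outside a finite set. At the smooth points of $\{g>\min g\}$, let $v$ be a unit vector orthogonal to $\nabla g$. Then
\[
e^{-\min g}=\frac1{2\pi}\int_{\{g>\min g\}}e^{-g}\,D^2g(v,v)\;dc.
\]
\end{lemma}

\begin{proof}
By convexity, $\nabla g\ne0$ at the smooth points of $\{g>\min g\}$. So for all but finitely many $t>\min g$ the level set $\{g=t\}$ is a closed convex $C^2$ curve. Its curvature is $D^2g(v,v)/|\nabla g|$, and the integral of the curvature over the curve is $2\pi$. The function $g$ is locally Lipschitz, so the coarea formula applies and yields
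\[
\int_{\{g>\min g\}}e^{-g}\,D^2g(v,v)\;dc=\int_{\min g}^\infty e^{-t}\int_{\{g=t\}}\frac{D^2g(v,v)}{|\nabla g|}\;ds\;dt=2\pi e^{-\min g}.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lemma:circle}
Let $\rho>0$ and $W\in\mathbb C$, and let $u$ be uniform on the unit circle. If $\varphi$ is the angle between $u$ and $\rho u+W$, then
\[
\E\cos2\varphi=\left(1-\frac{|W|^2}{\rho^2}\right)_+.
\]
\end{lemma}

\begin{proof}
Put $\sigma=W/\rho$. Then $\cos 2\varphi$ is the real part of
\[
h(u)=u^2\,\frac{\overline{u+\sigma}}{u+\sigma}=\frac{u(1+\bar\sigma u)}{u+\sigma}=\frac{1+\bar\sigma u}{1+\sigma\bar u}.
\]
If $|\sigma|<1$ then $h(u)=(1+\bar\sigma u)\sum_{k\ge0}(-\sigma\bar u)^k$, and the constant term of this series is $1-|\sigma|^2$. If $|\sigma|>1$ then $u(1+\bar\sigma u)/(u+\sigma)$ is holomorphic near the closed unit disc and vanishes at the origin, so its mean is zero. If $|\sigma|=1$ then $h(u)=\bar\sigma u$ for $u\ne-\sigma$, and the mean is zero again.
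\end{proof}

\section{Proof of Theorem \ref{theorem:main}}
\label{section:main}

The $j$th summand of $T_q(a)$ lies between $0$ and $a_j^2$, hence
\[
0\le T_q(a)\le1.
\]
By \eqref{equation:formula}, $P_q(a)$ lies between $q/2$ and $1$. For $q\ne 2$ it equals $1$ exactly when $T_q(a)=1$, and it equals $q/2$ exactly when $T_q(a)=0$.

The equality $T_q(a)=1$ means that $W_j=0$ almost surely whenever $a_j>0$. Since $\E|W_j|^2=(1-a_j^2)\,\E|\eta_1|^2$, this happens if and only if $a$ has one non-zero coordinate.

For the diagonal we have
\[
T_q(d_n)=\E\left(1-\frac{|\eta_1+\dots+\eta_{n-1}|^2}{R^{2q-2}}\right)_+.
\]
The $\eta_i$ are independent, identically distributed and rotation invariant, with finite non-zero variance. By the central limit theorem, $|\eta_1+\dots+\eta_{n-1}|\to\infty$ in probability. The expression under the expectation is bounded, so $T_q(d_n)\to 0$ and $P_q(d_n)\to q/2$.

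It remains to decide when $T_q(a)=0$. If $q>1$ then $R^{2q-2}$ is unbounded and independent of $W_j$. Every summand with $a_j>0$ is then positive, and $T_q(a)>0$.

Let $q=1$, so that
\begin{equation}
\label{equation:q1}
P_1(a)=\frac12+\frac12\sum_{j=1}^n\E\Bigl(a_j^2-\Bigl|\sum_{i\ne j}a_iu_i\Bigr|^2\Bigr)_+.
\end{equation}
Order the coordinates so that $a_1\ge a_2\ge\dots\ge a_n$, and put $a_3=0$ if $n=2$. If $T_1(a)=0$ then, by continuity,
\[
|a_2u_2+\dots+a_nu_n|\ge a_1
\]
for all $u_2,\dots,u_n$ of modulus one. The quantity $|a_3u_3+\dots+a_nu_n|$ is at most $a_3$ for alternating signs $u_i=(-1)^i$, and at least $a_3$ for equal signs. As the torus is connected, it takes the value $a_3$. With a suitable $u_2$ we then get $a_2-a_3\ge a_1$. This forces $a_3=0$ and $a_1=a_2=1/\sqrt2$. Conversely, for this vector every summand in \eqref{equation:q1} vanishes. The proof is complete.

\section{Proof of Theorem \ref{theorem:concave}}
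\label{section:concave}

We use Gaussian mixtures, as is done for the real balls in \cite{ent2018}. Let $G$ be a complex Gaussian variable with density $\pi^{-1}e^{-|z|^2}$.

\begin{lemma}
\label{lemma:mixture}
If $q>2$ then $\eta_1$ has the distribution of $\sqrt V G$, where $V$ is a positive random variable independent of $G$.
\end{lemma}

\begin{proof}
The density of $r_1$ is proportional to $re^{-r^q/q}$, and $|\eta_1|=r_1^{q-1}$. Changing variables, we find that the density of $\eta_1$ in the plane is $\psi(|z|^2)$, where
\[
\psi(y)=C\,y^{-\alpha}\exp\left(-y^\beta/q\right),\qquad \alpha=\frac{q-2}{q-1},\quad \beta=\frac{q}{2q-2}.
\]
Here $\alpha>0$ and $0<\beta<1$, so $\psi$ is a product of two completely monotone functions. It is therefore completely monotone on $(0,\infty)$. By Bernstein's theorem \cite[Section~XIII.4]{feller1971}, such a function has the form $\psi(y)=\int e^{-ty}\;d\mu(t)$ with a non-negative measure $\mu$ on $[0,\infty)$.

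Since $\psi(|z|^2)$ has integral one, $\mu$ has no atom at zero and $\pi t^{-1}d\mu(t)$ is a probability measure. Thus $\psi(|z|^2)$ is a mixture of the densities $\pi^{-1}te^{-t|z|^2}$ of the variables $G/\sqrt t$.
\end{proof}

Put $b_j=a_j^2$. Let $V_1,\dots,V_n$ be independent copies of $V$, independent of $G$ and $R$. Conditioning on them, we see that $W_j$ has the distribution of $\bigl(\sum_{i\ne j}b_iV_i\bigr)^{1/2}G$. Hence
\[
T_q(a)=\sum_{j=1}^n\E\Bigl(b_j-\frac{|G|^2}{R^{2q-2}}\sum_{i\ne j}b_iV_i\Bigr)_+.
\]
Under each expectation stands the positive part of a linear function of $b=(b_1,\dots,b_n)$. So $T_q$ is convex in $b$, and it is evidently symmetric. Since $1-q/2<0$, formula \eqref{equation:formula} shows that $P_q$ is symmetric and concave in $b$. Averaging $b$ over all permutations of its coordinates gives $P_q(a)\le P_q(d_n)$.

\section{The volume product of sections of the polydisc}
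\label{section:mahler}

Put
\[
s=\sum_j a_j^4\le\max_j a_j^2.
\]
In this section all limits are taken along an arbitrary sequence of unit vectors, of arbitrary dimensions, with $\max_j a_j\to0$. Theorem~\ref{theorem:mahler} follows by multiplying the two expansions in the next lemma, because $\frac12-\frac13=\frac16$. That the quantity $s$ governs the deficit in the upper bound of \eqref{equation:op} for such vectors was observed in \cite{gtw2023}; here we need the exact coefficient.

\begin{lemma}
\label{lemma:expansions}
As $\max_j a_j\to 0$, one has
\[
P_1(a)=\frac12\left(1+\frac s2+o(s)\right),\qquad S(a)=2\left(1-\frac s3+o(s)\right).
\]
\end{lemma}

\begin{proof}
The characteristic functions of the uniform distributions on the unit circle and on the unit disc are radial. At a frequency of length $x$ they are given by the Bessel functions
\[
J_0(x)=1-\frac{x^2}4+O(x^4),\qquad \chi(x)=\frac{2J_1(x)}x=1-\frac{x^2}8+\frac{x^4}{192}+O(x^6).
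\]
Put also $\gamma(x)=e^{-x^2/8}$.

We start with a majorant. Each of the functions $J_0,\chi,\gamma$ has a non-degenerate maximum at zero, has modulus less than one for $x>0$, and is $O(x^{-1/2})$ at infinity. Hence there is $0<\kappa\le1$ such that all three are bounded in modulus by $(1+x^2)^{-\kappa}$. Put $\varepsilon=\kappa/8$; we may assume that $a_i^2\le\varepsilon$ for all $i$. Concavity of the logarithm gives
\[
\log(1+a_i^2t^2)\ge \frac{a_i^2}{\varepsilon}\log(1+\varepsilon t^2).
\]
If a set $I\subseteq\{1,\dots,n\}$ omits at most one index, then $\sum_{i\in I}a_i^2\ge1/2$. So for any choice of $h_i\in\{J_0,\chi,\gamma\}$,
\begin{equation}
\label{equation:majorant}
\prod_{i\in I}|h_i(a_it)|\le M(t):=(1+\varepsilon t^2)^{-4}.
\end{equation}
Both $tM(t)$ and $t^5M(t)$ are integrable on $(0,\infty)$.

\emph{The projection.} For $q=1$ the characteristic function of $W_j=\sum_{i\ne j}a_iu_i$ is $\prod_{i\ne j}J_0(a_it)$. For every fixed $t$ it tends to $e^{-t^2/4}$, uniformly in $j$. By \eqref{equation:majorant}, Fourier inversion, and dominated convergence, the density of $W_j$ tends to $\pi^{-1}e^{-|z|^2}$, uniformly in $z$ and $j$. Therefore
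\[
\E\left(a_j^2-|W_j|^2\right)_+=\frac{1+o(1)}\pi\int_{\mathbb C}\left(a_j^2-|z|^2\right)_+dz=\left(\frac12+o(1)\right)a_j^4,
\]
uniformly in $j$. Substituting this into \eqref{equation:q1} proves the first expansion.

\emph{The section.} Let $(X_1,\dots,X_n)$ be uniform in the polydisc. The variable $\sum_j a_jX_j$ has density
\[
c\mapsto\pi^{-n}\vol_{2n-2}\left(B_\infty^n\cap(a^\perp+ca)\right),
\]
which is continuous at zero and equals $S(a)/\pi$ there. Its characteristic function is integrable by \eqref{equation:majorant}, and Fourier inversion gives the formula of \cite{op2000},
\[
S(a)=\frac12\int_0^\infty\prod_{j=1}^n\chi(a_jt)\;t\,dt.
\]
With $\gamma$ in place of $\chi$ the product is $e^{-t^2/8}$ and the right-hand side is $2$. Replacing the factors one at a time, we obtain
\[
\frac{S(a)-2}{s}=\frac12\int_0^\infty\sum_{j=1}^n\frac{\chi(a_jt)-\gamma(a_jt)}{s}\,Q_j(t)\;t\,dt,
\qquad Q_j(t)=\prod_{i<j}\gamma(a_it)\prod_{i>j}\chi(a_it).
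\]
We have $\chi(x)-\gamma(x)=-x^4/384+O(x^6)$ near zero, and hence $|\chi(x)-\gamma(x)|\le Cx^4$ for all $x$. By \eqref{equation:majorant}, the sum under the integral is bounded in modulus by $Ct^4M(t)$. For fixed $t$ we have $Q_j(t)\to e^{-t^2/8}$ uniformly in $j$, so this sum tends to $-t^4e^{-t^2/8}/384$. Dominated convergence now gives
\[
\frac{S(a)-2}{s}\to-\frac1{768}\int_0^\infty t^5e^{-t^2/8}\;dt=-\frac{512}{768}=-\frac23,
\]
which is the second expansion.
\end{proof}

\end{document}
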